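\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Tr}{\operatorname{Tr}_g}
\newcommand{\dv}{\operatorname{div}_g}

\begin{document}
\title[Stability for Paneitz equations]
{A short proof of stability for fourth order Paneitz equations with critical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short proof of the stability theorem of Hebey and Robert for critical
Paneitz equations on closed conformally flat manifolds of dimension $n \ge 5$. The nonlinearity is cut
at a fixed height, and the Pohozaev identity is written on the set where the solution exceeds that
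height. This removes the need for a multiscale bubble decomposition and for pointwise estimates near
the blow-up points. In dimension six it also replaces the spectral assumption of the original theorem
by a weaker trace assumption.
\end{abstract}

\maketitle

The fourth order operator of Paneitz \cite{Pan} and Branson \cite{Bra} is to the $Q$-curvature what
the conformal Laplacian is to the scalar curvature. On a Riemannian manifold $(M,g)$ of dimension
$n \ge 5$ it reads
$$P_0u = \Delta_g^2u - \dv(A_gdu) + \frac{n-4}{2}Q_gu ,\qquad
A_g = \frac{(n-2)^2+4}{2(n-1)(n-2)}S_gg - \frac{4}{n-2}Rc_g ,$$
where $\Delta_g = -\dv\nabla$, and $Q_g$, $S_g$, $Rc_g$ are the $Q$-curvature, the scalar curvature
and the Ricci curvature. It is conformally covariant, and it has constant coefficients when $g$ is
Einstein.

\medskip Throughout the paper $(M,g)$ is smooth, closed, connected and of dimension $n \ge 5$, and
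conformally flat means locally conformally flat. We fix $b,c > 0$ with $c < \frac{b^2}{4}$, set
$2^\sharp = \frac{2n}{n-4}$, and study the positive solutions of
\begin{equation}\label{Eq}
P_gu := \Delta_g^2u + b\Delta_gu + cu = u^{2^\sharp-1} .
\end{equation}
By a {\it bounded energy sequence} we mean a sequence $(u_\alpha)_\alpha$ of smooth positive
functions, bounded in the Sobolev space $H^2 = W^{2,2}(M)$, such that
\begin{equation}\label{EqAlpha}
P_\alpha u_\alpha := \Delta_g^2u_\alpha + b_\alpha\Delta_gu_\alpha + c_\alpha u_\alpha
= u_\alpha^{2^\sharp-1}
\end{equation}
for some real numbers $b_\alpha \to b$ and $c_\alpha \to c$.

\begin{defi} We call \eqref{Eq} stable when every bounded energy sequence has a subsequence which
converges in $C^4(M)$ to a smooth positive solution of \eqref{Eq}.
\end{defi}

This is the sequential form of the definition in Hebey and Robert \cite{HebRob}. It says that the
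positive solutions with $\Vert u\Vert_{H^2} \le \Lambda$ form a compact subset of $C^4$ which depends
upper semicontinuously on the coefficients. Let $\cS_w$ be the smallest interval containing the
eigenvalues of $A_g$ at all points of $M$. In the conformally flat case, Hebey, Robert and Wen
\cite{HebRobWen} obtained stability for $b < \min\cS_w$ when $n = 6,7,8$, and for $b \notin \cS_w$
when $n \ge 9$. Hebey and Robert \cite{HebRob} then found that only the trace of $A_g$ matters when
$n \ge 7$, allowed any $b \notin \cS_w$ when $n = 6$, and treated $n = 5$. Our purpose is to reprove
their stability theorem by a much lighter method. On the way we recover their fourth order version of
a result of Druet \cite{Dru} on weak limits in low dimensions.

\begin{thm}[Hebey and Robert]\label{T1} Suppose $(M,g)$ is conformally flat and $5 \le n \le 7$. If
a bounded energy sequence converges weakly in $H^2$ to $u_\infty \not\equiv 0$, then it converges to
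$u_\infty$ in $C^k(M)$ for every $k$.
\end{thm}

When $n = 5$, the {\it mass} $\cM(x)$ of $P_g$ at $x$ is defined by the expansion
\begin{equation}\label{Mass}
G(x,y) = \frac{1}{6\omega_4d_g(x,y)} + \cM(x) + o(1) \quad\hbox{as } y \to x
\end{equation}
of the Green's function $G$ of $P_g$, where $\omega_4$ is the area of the unit sphere of $\R^5$. The
main theorem is the following.

\begin{thm}\label{T2} Suppose $(M,g)$ is conformally flat. Equation \eqref{Eq} is stable in each of
the following cases:

(i) $n = 5$ and $\cM > 0$ at every point of $M$,

(ii) $n = 8$ and $b < \frac{1}{8}\Tr(A_g)$ at every point of $M$,

(iii) $n = 6$, $n = 7$ or $n \ge 9$, and $b \ne \frac{1}{n}\Tr(A_g)$ at every point of $M$.
\end{thm}

For $n \ne 6$ this is exactly Theorem 0.2 of \cite{HebRob}. For $n = 6$ the assumption there is
$b \notin \cS_w$, which implies (iii) because $\frac{1}{n}\Tr(A_g)$ takes its values in $\cS_w$. On
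the standard product $S^1\times S^5$, for instance, $\cS_w = [6,10]$, whereas (iii) only excludes
$b = \frac{20}{3}$. For sequences with a single bubble, the six-dimensional trace obstruction can be
found in Robert \cite{Rob1}.

\medskip The proof in \cite{HebRob} starts from the decomposition of $u_\alpha$ into bubbles of
arbitrary scales \cite{HebRob0}. It turns this decomposition into sharp pointwise bounds on $u_\alpha$
and three of its derivatives, and it uses the asymptotics of \cite{HebRobWen} at an intermediate scale
to evaluate the boundary terms in the Pohozaev identity. The recent works of Robert \cite{Rob2} and of
Carletti and Premoselli \cite{CarPre}, which allow operators of any even order and sign-changing
solutions, are also built on a pointwise control of the whole family of bubbles.

\medskip We use none of these results. We fix a constant $K > 2\max u_\infty$, and let $w_\alpha$ be
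the Green potential of the restriction $f_\alpha$ of $u_\alpha^{2^\sharp-1}$ to $\{u_\alpha > K\}$.
Two observations carry the proof. First, the nonlinear side of the Pohozaev identity on
$\{u_\alpha > K\}$ is bounded by a multiple of the volume of this set, which is negligible. No
boundary term has to be estimated. Second, the only scale we need can be {\it defined} by
$\mu_\alpha^{(n-4)/2} = \int f_\alpha$. The sharp upper and lower integral bounds on $w_\alpha$ then
follow from the inequalities of H\"older and Sobolev. Bubbles do not appear at all when $n = 5,6$.
When $n \ge 7$ they appear once, at the single scale $\mu_\alpha$. Apart from standard linear theory
and the covariance of $P_0$, the one result we quote without proof is the classification of the
positive solutions of the Euclidean equation.

\medskip Several ideas are borrowed. Comparing $P_\alpha$ with $P_0$ through a Pohozaev identity in
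flat charts, and obtaining the trace from the radial symmetry of the bubbles, is the strategy of
\cite{HebRobWen,HebRob}. Devillanova and Solimini \cite{DevSol} replaced pointwise estimates by
integral bounds on a regular and a concentrating part for second order equations; they start from a
bubble decomposition and work on annuli of radius about $\sqrt{\mu_\alpha}$. Blow-up analysis of the
Paneitz equation in its integral form was developed by Li and Xiong \cite{LiXio}. Smaller borrowings
are credited where they occur. We do not reprove the pointwise estimates of \cite{HebRob}, nor the
separate criterion given there for the positivity of the mass.

\medskip Section \ref{SecInt} introduces $w_\alpha$ and estimates it. Section \ref{SecT1} contains the
Pohozaev identity and the proof of Theorem \ref{T1}. In Section \ref{SecTr} we show that trace-free
tensors do not contribute to the identity. Theorem \ref{T2} follows in Section \ref{SecHigh} for
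$n \ge 6$ and in Section \ref{SecFive} for $n = 5$.

\section{Integral estimates}\label{SecInt}

Conformal flatness plays no role in this section. Let $(u_\alpha)_\alpha$ be a bounded energy sequence
with $u_\alpha \rightharpoonup u_\infty$ in $H^2$. We pass to subsequences freely, all statements are
meant for large $\alpha$, and constants do not depend on $\alpha$. We write
$p = 2^\sharp-1 = \frac{n+4}{n-4}$, and $\Vert\cdot\Vert_q$ for the $L^q$-norm.

Since $c < \frac{b^2}{4}$, we have $P_\alpha = (\Delta_g+d_{1,\alpha})(\Delta_g+d_{2,\alpha})$, where
the constants $d_{i,\alpha}$ have positive limits. We apply second order theory \cite{Aub,GilTru} to
each factor. The Green's function $G_\alpha$ of $P_\alpha$ is symmetric and positive, and
\begin{equation}\label{Green}
\vert\nabla_x^kG_\alpha(x,y)\vert \le Cd_g(x,y)^{4-n-k} ,\qquad k = 0,1 .
\end{equation}
Writing $G_\alpha F = P_\alpha^{-1}F$, we also have, for $1 < s < \infty$ and
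$1 \le q < \frac{n}{n-4}$,
\begin{equation}\label{Lin}
\Vert G_\alpha F\Vert_{W^{4,s}} \le C\Vert F\Vert_s ,\qquad
\Vert G_\alpha F\Vert_{W^{2,1}} + \Vert G_\alpha F\Vert_q \le C\Vert F\Vert_1 .
\end{equation}
The same holds for $G$. The first lemma is classical. Its proof uses the regularity argument of Van
der Vorst \cite{VdV} and the point selection argument usually associated with Schoen.

\begin{lem}\label{Basic} The limit $u_\infty$ is a $C^4$-solution of \eqref{Eq}, either positive or
identically zero. If $(u_\alpha)_\alpha$ is bounded in $L^\infty$, then $u_\infty > 0$ and
$u_\alpha \to u_\infty$ in $C^k(M)$ for every $k$. In general, up to a subsequence,
$u_\alpha \to u_\infty$ in $C^0_{loc}(M\backslash\cS)$ for some finite set $\cS$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{Basic}] (1) {\it The weak limit.} Passing to the limit in
\eqref{EqAlpha} gives $u_\infty = G(u_\infty^p)$ with $u_\infty \ge 0$. Let $2^\sharp < q < \infty$
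and $\Theta v = G(u_\infty^{p-1}{\bf 1}_{\{u_\infty > t\}}v)$. As $u_\infty^{p-1} \in L^{n/4}$, the
inequalities of H\"older and Sobolev and \eqref{Lin} make $\Theta$ a contraction of both $L^{2^\sharp}$
and $L^q$ for large $t$. Since $u_\infty - \Theta u_\infty$ is bounded, $u_\infty \in L^q$. As $q$ is
arbitrary, $u_\infty \in C^4$ by elliptic regularity. The alternative follows from $G > 0$.

\medskip (2) {\it Bounded sequences.} If $(u_\alpha)_\alpha$ is bounded in $L^\infty$, it converges in
$C^4$ by elliptic estimates. Integrating \eqref{EqAlpha} gives $\max u_\alpha^{p-1} \ge c_\alpha$. So
$u_\infty > 0$, and the convergence bootstraps to every $C^k$.

\medskip (3) {\it The set $\cS$.} Let $\nu$ be a weak limit of the measures
$u_\alpha^{2^\sharp}dv_g$, and let $\cS$ be the finite set of points $x$ with
$\nu(\{x\}) \ge \varepsilon$, where $\varepsilon > 0$ is chosen below. For $x \notin \cS$, take
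$r > 0$ such that $\int_{B_x(2r)}u_\alpha^{2^\sharp}dv_g \le \varepsilon$. Let $y_\alpha$ maximize
$(r-d_g(x,\cdot))^{(n-4)/2}u_\alpha$ on $B_x(r)$, and write
$u_\alpha(y_\alpha) = \lambda_\alpha^{-(n-4)/2}$. Suppose the maximum tends to infinity along a
subsequence. Then $\lambda_\alpha = o(r-d_g(x,y_\alpha))$, so $u_\alpha(y_\alpha) \to +\infty$ and
$u_\alpha \le 2u_\alpha(y_\alpha)$ in $B_{y_\alpha}(\lambda_\alpha)$. Given $\rho \in (0,1)$, we split
the integral $u_\alpha(y_\alpha) = \int_M G_\alpha(y_\alpha,\cdot)u_\alpha^pdv_g$ over
$B_{y_\alpha}(\rho\lambda_\alpha)$, the rest of $B_x(2r)$, and the rest of $M$. By \eqref{Green}, and
H\"older's inequality for the second piece,
$$u_\alpha(y_\alpha) \le C\left(\rho^4 + \rho^{-\frac{n-4}{2}}\varepsilon^{\frac{n+4}{2n}}\right)
u_\alpha(y_\alpha) + Cr^{4-n} ,$$
with $C$ independent of $x$, $r$, $\rho$ and $\varepsilon$. This is absurd if $\rho$, and then
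$\varepsilon$, are small. Thus $u_\alpha$ is locally uniformly bounded in $M\backslash\cS$. By
\eqref{Green} so is $\nabla u_\alpha$, and Ascoli's theorem applies.
\end{proof}

In view of Lemma \ref{Basic}, we assume in the rest of the paper that
\begin{equation}\label{Blow}
\Vert u_\alpha\Vert_\infty \to +\infty .
\end{equation}
We set $K = 2\Vert u_\infty\Vert_\infty + 1$ and define
$$\Omega_\alpha = \{u_\alpha > K\} ,\qquad f_\alpha = u_\alpha^p{\bf 1}_{\Omega_\alpha} ,\qquad
w_\alpha = G_\alpha f_\alpha ,\qquad h_\alpha = u_\alpha - w_\alpha .$$
Both $w_\alpha$ and $h_\alpha = G_\alpha(u_\alpha^p - f_\alpha)$ are nonnegative and belong to
$W^{4,s}$ for all $s < \infty$. We measure $w_\alpha$ by the positive numbers
$$m_\alpha = \int_Mf_\alpha dv_g ,\qquad \mu_\alpha = m_\alpha^{\frac{2}{n-4}} ,\qquad
N_\alpha = \left(\Vert\nabla w_\alpha\Vert_2^2 + \Vert w_\alpha\Vert_2^2\right)^{1/2} .$$
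By Lemma \ref{Basic}, {\it $\Omega_\alpha$ shrinks to $\cS$}: it is eventually contained in any given
neighborhood of $\cS$. In particular $m_\alpha \to 0$, by H\"older's inequality. Moreover,
\eqref{Green} and interior estimates for $P_\alpha w_\alpha = 0$ give
\begin{equation}\label{Away}
w_\alpha = O(m_\alpha) \quad\hbox{in } C^4_{loc}(M\backslash\cS) .
\end{equation}
By dominated convergence, $u_\alpha^p - f_\alpha \to u_\infty^p$ in $L^s$ for all $s < \infty$. Hence
$P_\alpha(h_\alpha-u_\infty) \to 0$ in these spaces, and $h_\alpha \to u_\infty$ in $C^1(M)$ by
\eqref{Lin}. It follows that $h_\alpha \le K/2$, and so
\begin{equation}\label{Dom}
1 \le u_\alpha \le 2w_\alpha \quad\hbox{in } \Omega_\alpha .
\end{equation}

\begin{prop}\label{Size} For $k = 0,1,2$ and $\frac{n}{n-4+k} < q \le \frac{2n}{n-4+2k}$,
\begin{equation}\label{Upper}
\Vert w_\alpha\Vert_{W^{k,q}} \le C\mu_\alpha^{\frac{n}{q}-k-\frac{n-4}{2}} .
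\end{equation}
If $n \le 7$, then $N_\alpha^2 = O(m_\alpha^{4/3})$. If $n \ge 6$, then
\begin{equation}\label{Lower}
\mu_\alpha = O(N_\alpha) \quad\hbox{and}\quad m_\alpha + \Vert w_\alpha\Vert_2 = o(N_\alpha) .
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition \ref{Size}] (1) {\it Upper bounds.} We have
$\Vert f_\alpha\Vert_1 = \mu_\alpha^{(n-4)/2}$ by definition, and
$\Vert f_\alpha\Vert_{2n/(n+4)} \le C$ by the energy bound. Interpolating and using \eqref{Lin},
$$\Vert w_\alpha\Vert_{W^{4,s}} \le C\Vert f_\alpha\Vert_s \le C\mu_\alpha^{\frac{n}{s}-\frac{n+4}{2}}
\quad\hbox{for } 1 < s \le \frac{2n}{n+4} .$$
The Sobolev embedding with $\frac{1}{q} = \frac{1}{s} - \frac{4-k}{n}$ gives \eqref{Upper}. For
$s = \frac{6n}{5n+4}$ the right hand side is $Cm_\alpha^{2/3}$, and $W^{4,s} \subset H^1$ if
$n \le 7$. This gives the second assertion.

\medskip (2) {\it Lower bound when $n \ge 7$.} For $q$ in $J = (\frac{n}{n-4},2^\sharp]$, let
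$\Phi_\alpha(q) = \mu_\alpha^{\frac{n-4}{2}-\frac{n}{q}}\Vert w_\alpha\Vert_q$. For each such $q$ this
is bounded, by \eqref{Upper}. On the other hand, by \eqref{Dom},
$$\Phi_\alpha(p)^p = m_\alpha^{-1}\int_Mw_\alpha^pdv_g \ge 2^{-p} .$$
The exponent $p$ is interior to $J$, and $2^\star = \frac{2n}{n-2}$ belongs to $J$ because $n \ge 7$.
So $\frac{1}{p} = \frac{\theta}{2^\star} + \frac{1-\theta}{q}$ for some $\theta \in (0,1)$ and
$q \in J$, and H\"older's inequality gives
$$\frac{1}{2} \le \Phi_\alpha(2^\star)^\theta\Phi_\alpha(q)^{1-\theta}
\le C\left(\mu_\alpha^{-1}\Vert w_\alpha\Vert_{2^\star}\right)^\theta
\le C\left(\mu_\alpha^{-1}N_\alpha\right)^\theta .$$
Thus $\mu_\alpha = O(N_\alpha)$. Since $m_\alpha = o(\mu_\alpha)$, also $m_\alpha = o(N_\alpha)$.

\medskip (3) {\it Lower bound when $n = 6$.} Here $\mu_\alpha = m_\alpha$. Suppose
$N_\alpha = O(m_\alpha)$ along a subsequence. The probability densities
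$f_\alpha/m_\alpha = P_\alpha(w_\alpha/m_\alpha)$ are then bounded in $H^{-3}$, so they accumulate at
a probability measure which is carried by $\cS$ and lies in $H^{-3}$. But a Dirac mass is not in
$H^{-3}$, since $\int_{\R^6}(1+\vert\zeta\vert^2)^{-3}d\zeta = +\infty$. Hence
$m_\alpha = o(N_\alpha)$.

\medskip (4) {\it The $L^2$-norm.} As $H^1 \subset L^2$ is compact,
$\Vert w_\alpha\Vert_2 \le \varepsilon N_\alpha + C_\varepsilon\Vert w_\alpha\Vert_1$ for every
$\varepsilon > 0$. When $n \ge 6$ we have $\Vert w_\alpha\Vert_1 \le Cm_\alpha = o(N_\alpha)$, and
\eqref{Lower} follows.
\end{proof}

We record a consequence of \eqref{Away} and \eqref{Lower}. If $n \ge 6$ and $\psi$ is a continuous
function vanishing on $\cS$, then
\begin{equation}\label{Loc}
\int_M\vert\nabla w_\alpha\vert^2dv_g = (1+o(1))N_\alpha^2 \quad\hbox{and}\quad
\int_M\psi\vert\nabla w_\alpha\vert^2dv_g = o(N_\alpha^2) .
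\end{equation}

\section{Proof of Theorem \ref{T1}}\label{SecT1}

From here on $g$ is conformally flat. Around each $x_i \in \cS$ we choose a chart in which $x_i = 0$
and $g = \varphi^{4/(n-4)}\xi$, where $\xi$ is the Euclidean metric and $\varphi(0) = 1$. We take
$\delta > 0$ so small that the closed coordinate balls of radius $2\delta$ lie in the charts and are
disjoint in $M$. Let $X$ be a smooth vector field on $M$ equal to $x^k\partial_k$ in each of these
balls, and set
$$Dv = Xv + \frac{1}{2^\sharp}(\dv X)v .$$
In each ball $B_0(2\delta)$ we have $dv_g = \varphi^{p+1}dx$ and
\begin{equation}\label{Cov}
Dv = \varphi^{-1}\Bigl(x^k\partial_k + \frac{n-4}{2}\Bigr)(\varphi v) ,\qquad
P_0v = \varphi^{-p}\Delta^2(\varphi v) ,
\end{equation}
where $\Delta = \Delta_\xi$. The first formula comes from $\dv X = n + 2^\sharp\varphi^{-1}X\varphi$,
and the second is the conformal covariance of $P_0$. We write $P_\alpha = P_0 + L_\alpha$, so that
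$$L_\alpha v = \dv(B_\alpha dv) + \Bigl(c_\alpha - \frac{n-4}{2}Q_g\Bigr)v ,\qquad
B_\alpha = A_g - b_\alpha g .$$
We also fix $\eta \in C_c^\infty(B_0(2\delta))$ with $0 \le \eta \le 1$ and $\eta = 1$ in
$B_0(\delta)$, and let $v_{i,\alpha}$ be the function $\eta\varphi w_\alpha$, read in the chart at
$x_i$ and extended by zero to $\R^n$. Both theorems are proved by computing
$$\cI_\alpha = \int_Mf_\alpha\,Dw_\alpha\,dv_g$$
in two ways. The first computation uses that $f_\alpha = u_\alpha^p$ in $\Omega_\alpha$.

\begin{lem}\label{Poh} We have
\begin{equation}\label{Poh1}
\cI_\alpha = -\frac{n-4}{2}\int_Mu_\infty f_\alpha dv_g + o(m_\alpha) .
\end{equation}
If $u_\infty \equiv 0$, then $\cI_\alpha = o(\mu_\alpha m_\alpha)$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{Poh}] The vector field $(u_\alpha^{2^\sharp}-K^{2^\sharp})_+X$ is
Lipschitz, so its divergence has integral zero. This reads
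$$\int_Mf_\alpha\,Du_\alpha\,dv_g = \frac{K^{2^\sharp}}{2^\sharp}\int_{\Omega_\alpha}\dv X\,dv_g .$$
Let $q = \frac{n-1}{n-4}$. By \eqref{Dom} and \eqref{Lin},
\begin{equation}\label{Vol}
\operatorname{Vol}_g(\Omega_\alpha) \le C\int_Mw_\alpha^qdv_g \le Cm_\alpha^q
= C\mu_\alpha^{\frac{n-1}{2}} = o(\mu_\alpha m_\alpha) .
\end{equation}
Since $u_\alpha = w_\alpha + h_\alpha$, we obtain
\begin{equation}\label{Poh2}
\cI_\alpha = -\int_Mf_\alpha\,Dh_\alpha\,dv_g + o(\mu_\alpha m_\alpha) .
\end{equation}
Now $Dh_\alpha \to Du_\infty$ uniformly, $Du_\infty = \frac{n-4}{2}u_\infty$ on $\cS$, and
$\Omega_\alpha$ shrinks to $\cS$. This gives \eqref{Poh1}.

Suppose $u_\infty \equiv 0$. Then $K = 1$, so $u_\alpha \le h_\alpha + \min(w_\alpha,1)$ outside
$\Omega_\alpha$. Pick $s$ with $\frac{n}{3} < s < \frac{n-1}{2}$. We have $W^{4,s} \subset C^1$ and
$\min(w_\alpha,1)^{ps} \le w_\alpha^q$. Hence, by \eqref{Lin} and \eqref{Vol},
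$$\Vert h_\alpha\Vert_{C^1} \le C\Vert u_\alpha^p - f_\alpha\Vert_s
\le C\Vert h_\alpha\Vert_\infty^p + C\mu_\alpha^{\frac{n-1}{2s}} .$$
The first term on the right can be absorbed, because $h_\alpha \to 0$ uniformly. Thus
$\Vert h_\alpha\Vert_{C^1} = o(\mu_\alpha)$, and we conclude with \eqref{Poh2}.
\end{proof}

The second computation uses that $f_\alpha = P_\alpha w_\alpha$.

\begin{lem}\label{Quad} We have $\cI_\alpha = O(N_\alpha^2 + m_\alpha^2)$. If $n \ge 6$, then
\begin{equation}\label{Quad1}
\cI_\alpha = \int_M(A_g-bg)(\nabla w_\alpha,\nabla w_\alpha)dv_g + o(N_\alpha^2) .
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{Quad}] By \eqref{Cov} in the balls $B_0(\delta)$, and \eqref{Away}
outside them,
$$\int_MP_0w_\alpha\,Dw_\alpha\,dv_g = \sum_i\int_{\R^n}\Delta^2v_{i,\alpha}
\Bigl(x^k\partial_kv_{i,\alpha} + \frac{n-4}{2}v_{i,\alpha}\Bigr)dx + O(m_\alpha^2) .$$
Each term of the sum vanishes, since
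$\int\Delta^2v\,x^k\partial_kv\,dx = (2-\frac{n}{2})\int(\Delta v)^2dx$ for every compactly supported
$v \in H^4(\R^n)$. Next,
$$\int_ML_\alpha w_\alpha\,Dw_\alpha\,dv_g = -\int_MB_\alpha(\nabla w_\alpha,\nabla Dw_\alpha)dv_g
+ O(\Vert w_\alpha\Vert_2N_\alpha) .$$
Second derivatives of $w_\alpha$ enter the right hand side only through
$$B_\alpha(\nabla w_\alpha,\nabla_X\nabla w_\alpha)
= \frac{1}{2}X\bigl(B_\alpha(\nabla w_\alpha,\nabla w_\alpha)\bigr)
- \frac{1}{2}(\nabla_XB_\alpha)(\nabla w_\alpha,\nabla w_\alpha) .$$
We integrate by parts once more. As $\frac{1}{2} - \frac{1}{2^\sharp} = \frac{2}{n}$, the result is
\begin{gather*}
\cI_\alpha = \int_ME_\alpha^{jk}\nabla_jw_\alpha\nabla_kw_\alpha\,dv_g
+ O\bigl(m_\alpha^2 + \Vert w_\alpha\Vert_2N_\alpha\bigr) ,\\
E_\alpha^{jk} = \frac{2}{n}(\dv X)B_\alpha^{jk} + \frac{1}{2}(\nabla_XB_\alpha)^{jk}
- B_\alpha^{jl}\nabla_lX^k .
\end{gather*}
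The tensors $E_\alpha$ converge uniformly, which proves the first assertion. On $\cS$ we have $X = 0$
and $\nabla X = \mathrm{Id}$, so their limit equals $A_g - bg$ there. Then \eqref{Quad1} follows from
\eqref{Lower} and \eqref{Loc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}] Since $u_\infty \not\equiv 0$, Lemma \ref{Basic} gives
$\min u_\infty > 0$. Suppose a subsequence satisfies \eqref{Blow}. As $n \le 7$, Lemma \ref{Quad} and
Proposition \ref{Size} give $\cI_\alpha = o(m_\alpha)$. This contradicts \eqref{Poh1}, because
$\int_Mu_\infty f_\alpha dv_g \ge m_\alpha\min u_\infty$. So $(u_\alpha)_\alpha$ is bounded in
$L^\infty$, and Lemma \ref{Basic} gives the convergence.
\end{proof}

\section{Trace estimates}\label{SecTr}

We keep the setting of Section \ref{SecT1} and show that only the trace of $A_g - bg$ contributes to
\eqref{Quad1}.

\begin{prop}\label{Trace} Let $n \ge 6$, and let $T$ be a smooth symmetric $2$-tensor field with
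$\Tr(T) \equiv 0$. Up to a subsequence,
$\int_MT(\nabla w_\alpha,\nabla w_\alpha)dv_g = o(N_\alpha^2)$.
\end{prop}

For $n \ge 7$ we need Lin's classification \cite{Lin}, in the integral form due to Chen, Li and Ou
\cite{CheLiOu} and Li \cite{Li}. Let $\gamma_n\vert y\vert^{4-n}$ be the fundamental solution of
$\Delta^2$. Their theorem states that every positive $U \in L^{2^\sharp}_{loc}(\R^n)$ with
$U = \gamma_n\vert\cdot\vert^{4-n}\ast U^p$ has the form
\begin{equation}\label{Bubble}
U(y) = a_n\left(\frac{\lambda}{\lambda^2+\vert y-y_0\vert^2}\right)^{\frac{n-4}{2}} ,
\end{equation}
where $\lambda > 0$, $y_0 \in \R^n$, and $a_n > 0$ depends only on $n$. It applies to any nonzero
$U \ge 0$ in $L^{2^\sharp}(\R^n)$ which solves $\Delta^2U = U^p$ in the sense of distributions.
Indeed, $U - \gamma_n\vert\cdot\vert^{4-n}\ast U^p$ is then a biharmonic function in
$L^{2^\sharp}(\R^n)$, hence zero.

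\begin{proof}[Proof of Proposition \ref{Trace}] By \eqref{Away}, \eqref{Lower} and \eqref{Loc}, and
since $\varphi(0) = 1$,
$$\int_MT(\nabla w_\alpha,\nabla w_\alpha)dv_g
= \sum_i\int_{\R^n}T(x_i)(\nabla v_{i,\alpha},\nabla v_{i,\alpha})dx + o(N_\alpha^2) .$$
So we fix $i$, write $v_\alpha = v_{i,\alpha}$, and regard $T$ as a constant trace-free matrix. In
$B_0(\delta)$ we have $\Delta^2v_\alpha = \varphi^p(f_\alpha - L_\alpha w_\alpha)$ by \eqref{Cov}.
With \eqref{Away}, this gives
\begin{equation}\label{Eqv}
\Delta^2v_\alpha = \varphi^pf_\alpha
+ O\bigl(m_\alpha + v_\alpha + \vert\nabla v_\alpha\vert + \vert\nabla^2v_\alpha\vert\bigr)
\quad\hbox{in } B_0(2\delta) .
\end{equation}

\medskip (1) {\it The case $n = 6$.} Every compactly supported $v \in H^4(\R^6)$ satisfies
\begin{equation}\label{MS}
\left\vert\int_{\R^6}T(\nabla v,\nabla v)dx\right\vert \le C\Vert\Delta^2v\Vert_1^2 .
\end{equation}
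This inequality is due to Maz'ya and Shaposhnikova \cite[Theorem 1]{MazSha}, and we include its short
proof. By density we may take $v$ smooth. A constant multiple $F$ of $\vert x\vert^2\ln\vert x\vert$
is a fundamental solution of $\Delta^4$ in $\R^6$, so the integral equals
$-\int(T^{jk}\partial_{jk}F\ast\Delta^2v)\Delta^2v\,dx$. As $T$ is trace-free,
$T^{jk}\partial_{jk}(\vert x\vert^2\ln\vert x\vert) = 2T(x,x)/\vert x\vert^2$ is bounded, and
\eqref{MS} follows. Now $\Vert\Delta^2v_\alpha\Vert_1 \le Cm_\alpha$ by \eqref{Eqv} and \eqref{Lin},
and $m_\alpha = o(N_\alpha)$. This settles the case $n = 6$.

\medskip (2) {\it Limits at the scale $\mu_\alpha$ when $n \ge 7$.} Let
$V_\alpha(y) = m_\alpha v_\alpha(\mu_\alpha y)$, and fix $q$ with $\frac{n}{n-3} < q < 2$. By
\eqref{Upper}, $V_\alpha$ is bounded in $L^{2^\sharp}(\R^n)$, and $\nabla V_\alpha$ is bounded in
$H^1(\R^n)$ and in $L^q(\R^n)$. In $\Omega_\alpha$ we have $\varphi u_\alpha = v_\alpha + O(1)$, while
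outside $\Omega_\alpha$ we have $f_\alpha = 0$ and $v_\alpha = O(1)$. In both cases
$\varphi^pf_\alpha = v_\alpha^p + O(1+v_\alpha^{p-1})$. Hence \eqref{Eqv} becomes
$$\Delta^2V_\alpha = V_\alpha^p + O\bigl(m_\alpha^p + m_\alpha V_\alpha^{p-1}\bigr)
+ \mu_\alpha^2\,O\bigl(V_\alpha + \vert\nabla V_\alpha\vert + \vert\nabla^2V_\alpha\vert\bigr)
\quad\hbox{in } \R^n .$$
Any sequence of translates $V_\alpha(y_\alpha+\cdot)$ has a subsequence which converges weakly in
$H^2_{loc}$, and thus strongly in $H^1_{loc}$ and $L^p_{loc}$. The limit is a nonnegative solution of
$\Delta^2U = U^p$ in $L^{2^\sharp}(\R^n)$. So it is either zero or of the form \eqref{Bubble}.

\medskip (3) {\it Conclusion when $n \ge 7$.} We use the concentration-compactness argument of Lions
\cite{Lio}. Consider, along subsequences, families of $k \ge 0$ sequences
$y_\alpha^1,\dots,y_\alpha^k$ whose mutual distances tend to infinity, and such that each
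$V_\alpha(y_\alpha^j+\cdot)$ has a nonzero limit $U_j$. For such a family,
$\sum_j\int U_j^{2^\sharp}dy \le \liminf\int V_\alpha^{2^\sharp}dy$. The functions \eqref{Bubble} all
have the same $L^{2^\sharp}$-norm, so $k$ is bounded. We choose the subsequence and the family with
$k$ maximal, and set
$$Z_\alpha = V_\alpha - \sum_{j=1}^kU_j(\cdot-y_\alpha^j) .$$
Then $Z_\alpha(y_\alpha+\cdot) \to 0$ in $H^1_{loc}$ for every sequence $(y_\alpha)_\alpha$. Along a
subsequence where some $y_\alpha - y_\alpha^j$ is bounded, this holds by the definition of $U_j$.
Along a subsequence where they all tend to infinity, it holds by the maximality of $k$. Summing the
H\"older and Sobolev inequalities over a covering of $\R^n$ by unit balls with bounded overlap, we get
$$\int_{\R^n}\vert\nabla Z_\alpha\vert^{2+\frac{4}{n}}dy \le
C\Vert\nabla Z_\alpha\Vert_{H^1}^2\sup_{y\in\R^n}\Vert\nabla Z_\alpha\Vert_{L^2(B_y(1))}^{4/n}
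\to 0 .$$
Since $\nabla Z_\alpha$ is also bounded in $L^q$ with $q < 2$, it tends to zero in $L^2(\R^n)$. The
cross terms between different $U_j$'s vanish in the limit, and therefore
$$\mu_\alpha^{-2}\int_{\R^n}T(\nabla v_\alpha,\nabla v_\alpha)dx
= \int_{\R^n}T(\nabla V_\alpha,\nabla V_\alpha)dy
\to \sum_{j=1}^k\int_{\R^n}T(\nabla U_j,\nabla U_j)dy .$$
Each $U_j$ is radial about some point and $T$ is trace-free, so the limit is zero. We conclude with
$\mu_\alpha = O(N_\alpha)$.
\end{proof}

\section{Proof of Theorem \ref{T2} when $n \ge 6$}\label{SecHigh}

By Lemma \ref{Basic} it suffices to show that \eqref{Blow} is impossible. Let
$\kappa = \frac{1}{n}\Tr(A_g) - b$. Lemma \ref{Quad}, and Proposition \ref{Trace} applied to the
trace-free part of $A_g$, give
$$\cI_\alpha = \int_M\kappa\vert\nabla w_\alpha\vert^2dv_g + o(N_\alpha^2) .$$
By assumption $\kappa$ does not vanish, so it has a constant sign $\sigma \in \{-1,1\}$. By
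\eqref{Loc} and \eqref{Lower}, there is $\varepsilon_0 > 0$ such that
\begin{equation}\label{Final}
\sigma\,\cI_\alpha \ge \varepsilon_0\mu_\alpha^2 .
\end{equation}
We compare this with Lemma \ref{Poh}, recalling that $m_\alpha = \mu_\alpha^{(n-4)/2}$. If $n = 6,7$,
then $u_\infty \equiv 0$ by Theorem \ref{T1}, and
$\cI_\alpha = o(\mu_\alpha m_\alpha) = o(\mu_\alpha^2)$. If $n \ge 9$, then
$\cI_\alpha = O(m_\alpha) = o(\mu_\alpha^2)$. If $n = 8$, then $\sigma = 1$, while \eqref{Poh1} and
$u_\infty \ge 0$ give $\cI_\alpha \le o(m_\alpha) = o(\mu_\alpha^2)$. In each case \eqref{Final} is
contradicted. \qed

\section{Proof of Theorem \ref{T2} when $n = 5$}\label{SecFive}

Once more we assume \eqref{Blow} and look for a contradiction. This time we compute $\cI_\alpha$ from
the Green's function. Let $\mathcal{U} \subset M$ be the union of the coordinate balls $B_0(\delta)$.
When $x$ and $y$ lie in the same ball $B_0(2\delta)$ we set
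$$\Gamma(x,y) = \frac{1}{6\omega_4\varphi(x)\varphi(y)\vert x-y\vert} ,$$
and when they lie in different balls we set $\Gamma(x,y) = 0$. Let $R_\alpha = G_\alpha - \Gamma$ and
$R = G - \Gamma$.

\begin{lem}\label{Reg} The functions $R_\alpha$ are uniformly Lipschitz on
$\mathcal{U}\times\mathcal{U}$ and converge uniformly there to $R$. Moreover,
$R(x_i,x_i) = \cM(x_i)$, and $R(x_i,x_j) = G(x_i,x_j)$ for $i \ne j$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{Reg}] On a product of two different balls the Lipschitz bound
follows from \eqref{Green}. So we work in one chart and fix $y \in B_0(\delta)$. By \eqref{Cov},
$P_0\Gamma(\cdot,y)$ is the Dirac mass at $y$. Freezing the coefficients of $L_\alpha$ at $y$, we get
$$P_\alpha R_\alpha(\cdot,y) = -L_\alpha\Gamma(\cdot,y)
= a^{kl}\partial_{kl}\vert x-y\vert^{-1} + O(\vert x-y\vert^{-2})$$
in the sense of distributions in $B_0(2\delta)$. The numbers $a^{kl}$ and the constant in the
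remainder are bounded independently of $\alpha$ and $y$. The function
$$\psi(x) = \frac{1}{72}\varphi(y)^8a^{kl}\partial_{kl}\vert x-y\vert^3$$
is homogeneous of degree one in $x-y$, and it is uniformly Lipschitz. The leading part of $P_\alpha$ is
$\varphi^{-8}\Delta^2$, and $\Delta^2\vert x\vert^3 = 72\vert x\vert^{-1}$ in $\R^5$. Hence
$P_\alpha(R_\alpha(\cdot,y)-\psi) = O(\vert x-y\vert^{-2})$. This is bounded in $L^2(B_0(2\delta))$,
and so is $R_\alpha(\cdot,y)-\psi$ by \eqref{Green}. By interior estimates, $R_\alpha(\cdot,y)-\psi$
is bounded in $H^4(B_0(\delta))$, which embeds in $C^1$. Since $R_\alpha$ is symmetric, it is
uniformly bounded and uniformly Lipschitz in both variables.

For $F \in L^2$ we have $G_\alpha F - GF = G_\alpha(P_g-P_\alpha)GF \to 0$ in $L^2$. So $R$ is the
only possible uniform limit of a subsequence, and $R_\alpha \to R$ by Ascoli's theorem.

Finally, $g = \varphi^4\xi$. By the geodesic equation, the minimizing geodesic from $0$ to $y$ is
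$t \mapsto ty + O(\vert y\vert^2)$ in $C^1([0,1])$. Its length then differs from that of the segment
by $O(\vert y\vert^3)$, and
$$d_g(0,y) = \vert y\vert\int_0^1\varphi(ty)^2dt + O(\vert y\vert^3)
= \vert y\vert\varphi(y) + O(\vert y\vert^3) .$$
Thus $\Gamma(0,y) = (6\omega_4d_g(0,y))^{-1} + O(\vert y\vert)$, and $R(x_i,x_i) = \cM(x_i)$ by
\eqref{Mass}. The last assertion holds by the definition of $\Gamma$.
\end{proof}

We can now finish the proof. Letting $D_x$ denote $D$ acting in the variable $x$,
$$\cI_\alpha = \iint_{\Omega_\alpha\times\Omega_\alpha}
\bigl(D_x\Gamma + D_xR_\alpha\bigr)(x,y)f_\alpha(x)f_\alpha(y)\,dv_g(x)dv_g(y) .$$
For $x$ and $y$ in the same ball, \eqref{Cov} gives
$$D_x\Gamma(x,y) = \frac{\vert y\vert^2-\vert x\vert^2}{2\vert x-y\vert^2}\,\Gamma(x,y) .$$
This kernel is integrable and antisymmetric, so it contributes nothing. As $\Omega_\alpha$ shrinks to
$\cS$, we have $X = o(1)$ and $\frac{1}{2^\sharp}\dv X = \frac{1}{2} + o(1)$ uniformly in
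$\Omega_\alpha$. By Lemma \ref{Reg}, $D_xR_\alpha = \frac{1}{2}R + o(1)$ in
$L^\infty(\Omega_\alpha\times\Omega_\alpha)$. Let $m_{i,\alpha} \ge 0$ be the integral of $f_\alpha$
over the ball around $x_i$, so that $\sum_im_{i,\alpha} = m_\alpha$. Then
$$2\,\cI_\alpha = \sum_i\cM(x_i)m_{i,\alpha}^2 + \sum_{i\ne j}G(x_i,x_j)m_{i,\alpha}m_{j,\alpha}
+ o(m_\alpha^2) .$$
All the coefficients are positive, so $\cI_\alpha \ge \varepsilon_0m_\alpha^2$ for some
$\varepsilon_0 > 0$. But $u_\infty \equiv 0$ by Theorem \ref{T1}, and Lemma \ref{Poh} gives
$\cI_\alpha = o(\mu_\alpha m_\alpha) = o(m_\alpha^3)$. This contradiction completes the proof of
Theorem \ref{T2}. \qed

\end{document}
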